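# One bump at two scales: short proofs of the Balabdaoui–Wellner theorems on k-monotone densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local minimax lower bound of Balabdaoui and Wellner for a $k$-monotone density and its derivatives at a point. The proof computes no constants and needs $k$-fold differentiability only at that point. It also gives more: the normalized risk over the Hellinger ball $\{H^2\le\tau/n\}$ has exact order $\tau^{(2j+1)/(4k^2-1)}$ for the $j$th derivative. Their inequality therefore holds with any constant in place of theirs. We also give short proofs of their existence, characterization, spline and consistency theorems for the maximum likelihood and least squares estimators.

## 1. Results and previous work

### Notation

Fix an integer $k\ge2$. Let $\mathcal M$ be the cone of functions $g$ on $(0,\infty)$ with $g(\infty)=0$ such that $(-1)^lg^{(l)}$ is nonnegative, nonincreasing and convex for $0\le l\le k-2$. Let $\mathcal D$ be the set of probability densities in $\mathcal M$; these are the *$k$-monotone densities*. We write $g^{(k-1)}$ for the right derivative of $g^{(k-2)}$.

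Besides textbook facts, we use only Williamson's representation [W], which is Taylor's formula at infinity. It says that $g\in\mathcal M$ if and only if

$$
g(x)=\int\kappa_t(x)\,d\mu_g(t),\qquad \kappa_t(x)=\frac{(t-x)_+^{k-1}}{(k-1)!},\tag{1}
$$

for a nonnegative measure $\mu_g$ on $(0,\infty)$ making the integral finite. In that case

$$
\mu_g((x,\infty))=(-1)^{k-1}g^{(k-1)}(x),\qquad \int g\,dx=\int\frac{t^k}{k!}\,d\mu_g(t).\tag{2}
$$

The *mixing distribution* of $g\in\mathcal D$ is $F_g(x)=\int_{(0,x]}(t^k/k!)\,d\mu_g(t)$. We put $H^2(f,g)=\frac12\int(\sqrt f-\sqrt g)^2$.

### The main theorem

Let $g_0\in\mathcal D$ be $k$ times differentiable at $x_0>0$. For $0\le j\le k-1$, set

$$
a=g_0(x_0),\qquad b=|g_0^{(k)}(x_0)|,\qquad S_j=(a^{k-j}b^{2j+1})^{1/(2k+1)}.
$$

The local minimax risk of a functional $T$ is

$$
R_n(T,\tau)=\inf_{\hat T}\sup_{g\in B_n}E_g|\hat T-Tg|,\qquad B_n=\{g\in\mathcal D:H^2(g,g_0)\le\tau/n\},
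$$

where $\hat T$ ranges over estimators based on $n$ independent observations from $g$. Let $T_jg=g^{(j)}(x_0)$ and $T_Fg=F_g(x_0)$.

The lower bound of Balabdaoui and Wellner [BW, Proposition 4.1] is

$$
\sup_{\tau>0}\liminf_{n\to\infty}n^{\frac{k-j}{2k+1}}R_n(T_j,\tau)\ge d_{k,j}S_j,\tag{3}
$$

with explicit constants $0<d_{k,j}<\infty$ depending only on $k$ and $j$. Their Corollary 4.1 is the same bound for $T_F$, with $j=k-1$ and an extra factor $x_0^k/k!$. We prove a stronger statement under the same hypotheses.

**Theorem 1.** *There is $c_k>0$, depending only on $k$, such that for all $\tau\ge1$ and $0\le j\le k-1$,*

$$
\liminf_{n\to\infty}n^{\frac{k-j}{2k+1}}R_n(T_j,\tau)\ge c_k\,\tau^{\frac{2j+1}{4k^2-1}}S_j,
$$

$$
\liminf_{n\to\infty}n^{\frac1{2k+1}}R_n(T_F,\tau)\ge c_k\,\tau^{\frac1{2k+1}}\frac{x_0^k}{k!}S_{k-1}.
$$

Taking $\tau$ large, depending only on $k$, gives (3) and its corollary with their stated constants. When $b>0$, the left side of (3) is in fact infinite.

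### The estimators

Now let $g_0\in\mathcal D$ be arbitrary. Let $X_1,X_2,\dots$ be independent with law $G_0=g_0\,dx$, and let $\mathbb G_n$ be the empirical measure. For $p=1,2$, consider the following convex functionals on the cones $\mathcal M\cap L^p$:

$$
\Phi_1(g)=\int g\,dx-\int\log g\,d\mathbb G_n,\qquad \Phi_2(g)=\frac12\int g^2dx-\int g\,d\mathbb G_n.
$$

Where $\Phi_p(g)<\infty$, their gradients are the measures

$$
d\sigma_g=dx-g^{-1}d\mathbb G_n\quad(p=1),\qquad d\sigma_g=g\,dx-d\mathbb G_n\quad(p=2).
$$

Put $\Delta_g(t)=\int\kappa_t\,d\sigma_g$.

**Theorem 2.** *Let $p\in\{1,2\}$.*

*(a) $\Phi_p$ has a minimizer. The minimizers $\hat g_n$ of $\Phi_1$ are exactly the maximum likelihood estimators over $\mathcal D$. The minimizer $\tilde g_n$ of $\Phi_2$, the least squares estimator, is unique.*

*(b) A function $g\in\mathcal M\cap L^p$ with $\Phi_p(g)<\infty$ is a minimizer if and only if $\Delta_g\ge0$ on $(0,\infty)$ and $\Delta_g=0$ on $\operatorname{supp}\mu_g$.*

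*(c) For every minimizer $g$, the support of $\mu_g$ is finite and nonempty. Thus $g$ is a spline of degree $k-1$ with simple knots.*

**Theorem 3.** *The following hold almost surely.*

*(a) $H(\hat g_n,g_0)\to0$, and $F_{\hat g_n}\to F_{g_0}$ weakly.*

*(b) If $\int x^{-1/2}dG_0<\infty$, then $\|\tilde g_n-g_0\|_2\to0$.*

*In both cases, the derivatives of the estimator of orders $0,\dots,k-2$ converge to those of $g_0$ uniformly on $[c,\infty)$, for every $c>0$. The derivative of order $k-1$ converges wherever $g_0$ is $k-1$ times differentiable.*

These are the results on the estimators in [BW, §§2–3], with one correction explained in Section 6. That paper also records the classical cases $k=1$ and $k=\infty$, which we do not revisit.

### What was known and what is new

For $k=2$ the theory is due to Groeneboom, Jongbloed and Wellner [GJW]. For general $k$ it is due to [BW], published as [BW2]. Our numbering and comparisons refer to the arXiv version. Later work proved uniqueness of $\hat g_n$ [S] and global rates of convergence [GW]. I know of no later simplification or strengthening of (3).

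The proof of (3) in [BW] follows the modulus of continuity method [DL, J]. It compares $g_0$ with $g_0$ plus a polynomial bump, and evaluates the derivatives and norm of that bump through recursions, parity cases and beta integrals. It also uses continuity of $g_0^{(k)}$ near $x_0$, which is not assumed, and its perturbation need not lie in $\mathcal D$ (Section 6).

We keep Le Cam's two-point method but move *both* points away from $g_0$. One polynomial projection makes room in $\mu_{g_0}$ for a bump of any smaller width. This secures the shape constraint and the total mass together, without extra smoothness. Narrowing the bump then beats any prescribed constant, so there is nothing to evaluate. This construction, Theorem 1 and the matching upper bound in Section 5 are the new results.

For Theorems 2 and 3, the contribution is the following simplifications.

| Step | In [BW] | Here |
|---|---|---|
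| Existence of $\tilde g_n$ | Kernel and tail estimates, compactness of measures | Parallelogram law |
| Characterization and splines | Separate arguments, repeated integration by parts | One argument for both estimators |
| Consistency of $\hat g_n$ | Glivenko–Cantelli preservation theorems, and a separate selection argument | One explicit inequality, (11) |
| Consistency of $\tilde g_n$ | Case analysis at the last knot, diagonal extraction | One quadratic inequality, (12) |

We retain Lindsay's existence argument for $\hat g_n$ [L], the first-order conditions used in [GJW, BW], and the idea of counting zeros from [BW, S]. Each is proved below.

## 2. Proof of Theorem 1

If $b=0$ there is nothing to prove. Assume $b>0$. Then $a>0$, by (1) and (2). Fix $\tau\ge1$ and define $h=h_n\to0$, $\varepsilon\in(0,1]$ and the window $J$ by

$$
\frac{b^2(2h)^{2k+1}}a=\frac\tau n,\qquad \varepsilon^{2k-1}=\frac1\tau,\qquad J=(x_0-h,x_0+h].\tag{4}
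$$

Throughout, $n$ is large.

**Step 1: a projection and a bump.** Let $L_0,\dots,L_k$ be an orthonormal basis of the polynomials of degree at most $k$ in $L^2[-1,1]$. For a finite signed measure $\nu$ on $[-1,1]$, put

$$
\Pi\nu=\sum_{i=0}^kL_i\int L_i\,d\nu .
$$

We identify a function with the measure having that density. Then $\Pi\nu$ has the same moments of orders $0,\dots,k$ as $\nu$. Also $\|\Pi\nu\|_\infty\le A\,|\nu|([-1,1])$, where $A$ depends only on $k$.

Define $\nu_h(E)=\mu_{g_0}(x_0+hE)/(bh)$ for $E\subset(-1,1]$. By (2) and differentiability at $x_0$, we have $\nu_h((u,v])\to v-u$. So $\nu_h$ tends weakly to Lebesgue measure, and

$$
\Pi\nu_h\to1\quad\text{uniformly on }[-1,1].\tag{5}
$$

Fix a smooth function $\chi$ supported in $(-1,1)$ and equal to $1$ near $0$. Let $\varphi(u)=\gamma\,(e^u\chi(u))'$, so that $\int\varphi=0$ and $\varphi^{(j)}(0)=\gamma$ for every $j$. Choose $\gamma>0$, depending only on $k$, so small that $A\|\varphi^{(k)}\|_1\le\frac12$ and $\|\varphi\|_2\le1$. Set

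$$
\varphi_\varepsilon(u)=\varepsilon^{k-1}\varphi(u/\varepsilon),\qquad w=(-1)^k\varphi_\varepsilon^{(k)}.
$$

The key point is that $\|w\|_1=\|\varphi^{(k)}\|_1$ does not depend on $\varepsilon$. Hence $\|\Pi(|w|)\|_\infty\le\frac12$. Moreover $\Pi w=0$, by $k$ integrations by parts and $\int\varphi=0$.

**Step 2: two densities.** On $[-1,1]$ define

$$
m_1=\Pi\nu_h-\Pi(|w|)+|w|,\qquad m_2=m_1+w.
$$

Both are nonnegative by (5), and both have the same moments of orders $0,\dots,k$ as $\nu_h$. For $i=1,2$, let $\mu_i$ equal $\mu_{g_0}$ off $J$ and have density $b\,m_i((t-x_0)/h)$ on $J$. Let $g_i=\int\kappa_t\,d\mu_i(t)\in\mathcal M$.

The measure $\mu_i-\mu_{g_0}$ is carried by $J$ and annihilates polynomials of degree at most $k$. This has three consequences.

- By (2), $\int g_i=1$. Thus $g_i\in\mathcal D$.
- For $x\notin J$, the map $t\mapsto\kappa_t(x)$ is a polynomial of degree less than $k$ on $J$. Thus $g_i=g_0$ off $J$.
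- We have $\mu_i(J)=\mu_{g_0}(J)\le4bh$, and $0\le\kappa_t(x)\le(2h)^{k-1}$ for $t,x\in J$. Thus $|g_i-g_0|\le2b(2h)^k$ on $J$.

Taylor's formula also gives

$$
g_2(x)-g_1(x)=bh^k\varphi_\varepsilon\Big(\frac{x-x_0}h\Big).\tag{6}
$$

Since $m_i$ is continuous, $g_i$ is $C^k$ near $x_0$. So our convention on right derivatives plays no role here.

**Step 3: distances.** The three densities agree off $J$ and are at least $a/2$ on $J$. Any two of them, $f$ and $g$, therefore satisfy $H^2(f,g)\le\|f-g\|_2^2/(4a)$. By (4) and (6),

$$
H^2(g_i,g_0)\le\frac{b^2(2h)^{2k+1}}a=\frac\tau n,\qquad
H^2(g_1,g_2)\le\frac{b^2h^{2k+1}\varepsilon^{2k-1}}{4a}\le\frac1n.
$$

In particular, $g_1,g_2\in B_n$.

**Step 4: Le Cam's argument.** Let $p_1,p_2$ be the $n$-fold product densities of $g_1,g_2$. By Cauchy–Schwarz and $\int\max(p_1,p_2)\le2$,

$$
2\int\min(p_1,p_2)\ge\Big(\int\sqrt{p_1p_2}\Big)^2\ge\Big(1-\frac1n\Big)^{2n}\ge\frac1{16}.
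$$

By the triangle inequality, the risks of any estimator at $g_1$ and $g_2$ sum to at least $|Tg_2-Tg_1|\int\min(p_1,p_2)$. Hence

$$
R_n(T,\tau)\ge|Tg_2-Tg_1|/64 .
$$

By (6), $T_jg_2-T_jg_1=\gamma\,bh^{k-j}\varepsilon^{k-1-j}$. By (4),

$$
bh^{k-j}\varepsilon^{k-1-j}=2^{j-k}\,n^{-\frac{k-j}{2k+1}}\,\tau^{\frac{2j+1}{4k^2-1}}S_j.\tag{7}
$$

This proves the first bound, with $c_k=2^{-k-6}\gamma$. The second follows from (7) with $j=k-1$, because

$$
|T_Fg_2-T_Fg_1|=bh\,\Big|\int_{-1}^0\frac{(x_0+\varepsilon hv)^k}{k!}\varphi^{(k)}(v)\,dv\Big|=\gamma bh\Big(\frac{x_0^k}{k!}+o(1)\Big).\qquad\blacksquare
$$

## 3. Proof of Theorem 2

Monotonicity gives the bound

$$
g(x)\le x^{-1/p}\|g\|_p\qquad(g\in\mathcal M\cap L^p).\tag{8}
$$

We also need one convergence lemma.

**Lemma 4.** *Let $p\in\{1,2\}$, and let $g_n\in\mathcal M\cap L^p$ converge to $g$ in $L^p$. Then $g$ has a version in $\mathcal M$. For this version, $g_n^{(l)}\to g^{(l)}$ uniformly on $[c,\infty)$ for all $c>0$ and $l\le k-2$. Also $g_n^{(k-1)}\to g^{(k-1)}$ wherever $g^{(k-2)}$ is differentiable.*

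*Proof.* We use two standard facts about finite convex functions on an open interval [R, Theorems 10.8 and 24.5]. If they converge to finite limits on a dense set, they converge locally uniformly to a convex function. Their right derivatives then converge wherever that function is differentiable, hence off a countable set.

It suffices to prove the convergence along a subsequence of any given subsequence. So assume $g_n\to g$ almost everywhere. Then $g_n$ converges locally uniformly to a version of $g$.

Suppose $g_n^{(l)}\to g^{(l)}$ locally uniformly, with $l<k-2$. The convex functions $(-1)^{l+1}g_n^{(l+1)}$ converge on a dense set, hence locally uniformly, and their limit must be $(-1)^{l+1}g^{(l+1)}$. Induction reaches order $k-2$, and the second fact handles order $k-1$.

Signs, monotonicity and convexity pass to the limit, and $g\in L^p$, so $g\in\mathcal M$. Uniformity extends to $[c,\infty)$ because $|g_n^{(l)}|$ is nonincreasing and $g^{(l)}(\infty)=0$. $\blacksquare$

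**(a) Existence for $p=2$.** By (8), $\Phi_2(g)\ge\frac12\|g\|_2^2-\|g\|_2(\min_iX_i)^{-1/2}$, so $\Phi_2$ is bounded below. The parallelogram law gives

$$
\tfrac14\|f-g\|_2^2=\Phi_2(f)+\Phi_2(g)-2\Phi_2\big(\tfrac{f+g}2\big).
$$

Hence there is at most one minimizer, and every minimizing sequence is Cauchy in $L^2$. By Lemma 4, its limit lies in $\mathcal M$ and the convergence holds at every $X_i$. The limit is therefore a minimizer.

**Existence for $p=1$.** For $g\in\mathcal D$ and $c>0$, we have $\Phi_1(cg)=c-\log c-\int\log g\,d\mathbb G_n$. Since $c-\log c$ has its unique minimum at $c=1$, minimizing $\Phi_1$ is the same as maximizing $\prod_ig(X_i)$ over $\mathcal D$.

The curve $t\mapsto(k!\,t^{-k}\kappa_t(X_i))_{i\le n}$ is continuous, vanishes for small $t$, and tends to $0$ at infinity. Its image in $\mathbb R^n$ is compact, and so is the convex hull of that image. By (1) and (2), this hull is exactly $\{(g(X_i))_{i\le n}:g\in\mathcal D\}$. The product of the coordinates attains a positive maximum on it.

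**(b) Characterization.** By convexity, $g$ is a minimizer if and only if the directional derivative $\int(q-g)\,d\sigma_g$ is nonnegative for every $q\in\mathcal M\cap L^p$. Since $q=0$ and $q=2g$ are allowed, this is equivalent to

$$
\int g\,d\sigma_g=0,\qquad\int q\,d\sigma_g\ge0\quad\text{for all }q\in\mathcal M\cap L^p.\tag{9}
$$

Fubini's theorem gives $\int q\,d\sigma_g=\int\Delta_g\,d\mu_q$. Each $\kappa_t$ lies in the cone, so the second condition in (9) says that $\Delta_g\ge0$. As $\Delta_g$ is continuous, the first then says that $\Delta_g=0$ on $\operatorname{supp}\mu_g$.

**(c) Finitely many knots.** The zero function is not a minimizer: $\Phi_1(0)=\infty$, and for $p=2$ we have $\Delta_0(t)<0$ when $t>X_1$. Let $s=\sup\operatorname{supp}\mu_g\in(0,\infty]$. Then $g>0$ on $(0,s)$.

The data cut $(0,s)$ into at most $n+1$ open intervals. On each of them, $\Delta_g^{(k)}$ equals $1$ if $p=1$ and $g$ if $p=2$, so it is positive. By Rolle's theorem, $\Delta_g$ has at most $k$ zeros in each interval. By (b), $\operatorname{supp}\mu_g$ is finite. $\blacksquare$

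## 4. Proof of Theorem 3

Let $\omega_n=\sup_I|\mathbb G_n(I)-G_0(I)|$, the supremum being over intervals. By the classical Glivenko–Cantelli theorem, $\omega_n\to0$ almost surely. If $u,v$ are bounded, nonnegative and monotone on an interval $I$, then

$$
\Big|\int_Iuv\,d(\mathbb G_n-G_0)\Big|\le\omega_n\,\sup_Iu\,\sup_Iv.\tag{10}
$$

Indeed, $uv=\int_0^{\sup u}\int_0^{\sup v}\mathbf 1\{u>s,\ v>t\}\,dt\,ds$, and each set $\{u>s,\ v>t\}$ is an interval.

**(a)** Taking $q=g_0$ in (9) gives $\int(g_0/\hat g_n)\,d\mathbb G_n\le1$. Let $I=[c,d]$, with $c>0$ and $g_0(d)>0$. We use the inequality $z^{-2}\ge3-2z$ for $z>0$, and then (10) with $u=\hat g_n^{1/2}\le c^{-1/2}$ and $v=g_0^{-1/2}$:

$$
1\ge3\mathbb G_n(I)-2\int_I\sqrt{\hat g_n/g_0}\,d\mathbb G_n
\ge3\mathbb G_n(I)-2\int\sqrt{\hat g_ng_0}\,dx-\frac{2\omega_n}{\sqrt{c\,g_0(d)}}.
$$

Since $\int\sqrt{\hat g_ng_0}\,dx=1-H^2(\hat g_n,g_0)$, this reads

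$$
H^2(\hat g_n,g_0)\le\frac32\big(1-\mathbb G_n(I)\big)+\frac{\omega_n}{\sqrt{c\,g_0(d)}}.\tag{11}
$$

Let $n\to\infty$, and then let $G_0(I)\uparrow1$. This gives Hellinger convergence, and hence $L^1$ convergence. Lemma 4 gives the claims about derivatives.

By (2), the tails of $\mu_{\hat g_n}$ then converge to those of $\mu_{g_0}$ at continuity points. So $dF_{\hat g_n}\to dF_{g_0}$ vaguely on $(0,\infty)$. All of these are probability measures, so the convergence is weak.

**(b)** Let $V=\int x^{-1/2}dG_0<\infty$. Monotonicity gives $\sqrt x\,g_0(x)\le V$, so $\|g_0\|_2^2\le V^2<\infty$. Put

$$
\eta_n=\sup\Big\{\Big|\int q\,d(\mathbb G_n-G_0)\Big|:q\in\mathcal M,\ \|q\|_2\le1\Big\}.
$$

For a positive integer $N$, write $q=\min(q,N)+(q-N)_+$. By (10) and (8),

$$
\eta_n\le N\omega_n+\int(x^{-1/2}-N)_+\,d(\mathbb G_n+G_0).
$$

Apply the strong law and then let $N\to\infty$. This shows that $\eta_n\to0$ almost surely.

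By (9), $\int(\tilde g_n-g_0)\,d\sigma_{\tilde g_n}\le0$. With $e_n=\|\tilde g_n-g_0\|_2$, it follows that

$$
e_n^2\le\int(\tilde g_n-g_0)\,d(\mathbb G_n-G_0)\le\eta_n\big(\|\tilde g_n\|_2+\|g_0\|_2\big)\le\eta_n\big(e_n+2\|g_0\|_2\big).\tag{12}
$$

Hence $e_n\to0$, and Lemma 4 gives the rest. $\blacksquare$

## 5. The power of τ is sharp

This section is not needed for Theorems 1–3. It shows that, for the functionals $T_j$, the proof in Section 2 loses only a factor depending on $k$.

**Proposition 5.** *In the setting of Theorem 1, let $b>0$ and $\tau\ge1$. There is $C_k<\infty$, depending only on $k$, such that*

$$
\limsup_{n\to\infty}n^{\frac{k-j}{2k+1}}R_n(T_j,\tau)\le C_k\,\tau^{\frac{2j+1}{4k^2-1}}S_j.
$$

*Proof.* Keep (4), and put $\delta=\varepsilon h$ and $J'=[x_0-2h,x_0+2h]$. The symbol $\lesssim$ hides constants depending only on $k$.

For large $n$, every $g\in B_n$ satisfies $g\le2a$ on $J'$. Otherwise a sequence of exceptions would converge to $g_0$ in $L^1$ and contradict Lemma 4. Therefore

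$$
\int_{J'}(g-g_0)^2\le16a\tau/n\lesssim b^2h^{2k+1}.
$$

Fix a smooth $\psi\ge0$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put $\psi_h(x)=\psi((x-x_0)/h)$. By (1) and Fubini's theorem, $\int\psi_h\,d\mu_g=\int\psi_h^{(k)}g\,dx$. Cauchy–Schwarz now gives, uniformly over $g\in B_n$,

$$
\mu_g(J)\le\int\psi_h\,d\mu_{g_0}+\int\psi_h^{(k)}(g-g_0)\,dx\lesssim bh+h^{\frac12-k}\,bh^{k+\frac12}\lesssim bh.
$$

By (2), this bounds the oscillation of $g^{(k-1)}$ on $J$. So on $|x-x_0|<\delta$, the function $g$ differs from its Taylor polynomial of degree $k-1$ at $x_0$ by $\lesssim bh\delta^{k-1}$.

Let $K=\sum_iL_i^{(j)}(0)L_i$ on $[-1,1]$, and $K=0$ elsewhere. Then $\int Kq=q^{(j)}(0)$ for every polynomial $q$ of degree at most $k$. Hence the estimator

$$
\hat T=\delta^{-j-1}\int K\Big(\frac{x-x_0}\delta\Big)\,d\mathbb G_n(x)
$$

has absolute bias $\lesssim bh\delta^{k-1-j}$. Its variance is $\lesssim a/(n\delta^{2j+1})$, which is $\lesssim(bh\delta^{k-1-j})^2$ by (4). Now apply (7). $\blacksquare$

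## 6. Two corrections to the arXiv version of [BW]

**The original perturbation.** The proof of (3) in [BW] adds to $g_0$ the function

$$
g_0^{(k)}(x_0)\,h^k\,\frac{r((x-x_0)/h)}{r^{(k)}(0)},\qquad r(u)=(1-u^2)_+^{k+1}(1+u).
$$

Its integral is not zero, and it can also violate the shape constraint. For $k=2$ and $|u|<1$,

$$
r''(u)/r''(0)=(1-u^2)(1+u)(1+2u-7u^2),
$$

which is less than $-1.2$ at $u=4/5$. So for $g_0(x)=e^{-x}$ and small $h$, the perturbed function is not convex. Theorem 1 shows that (3) is nevertheless true as stated.

**The contact set.** Lemma 2.6 of [BW] states that $\Delta_{\hat g_n}$ vanishes *exactly* on the support of the mixing measure. Its proof gives only the inclusion in Theorem 2(b), and the reverse inclusion fails for some samples. Take $k=n=2$ and

$$
X_1=\frac{2-\sqrt2}4,\qquad X_2=1-\frac{\sqrt2}4,\qquad g(x)=2(1-x)_+.
$$

On the three successive intervals cut out by the data, $2\Delta_g(t)$ equals $t^2$, $(t-2X_1)^2$ and $(t-1)^2$. By Theorem 2(b), $g$ is a maximum likelihood estimator. Its only knot is $1$, yet $\Delta_g(2X_1)=0$.
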